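\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PrePer}{PrePer}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\hE}{\widehat{h}_E}
\newcommand{\hf}{\widehat{h}_f}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Heights of points with bounded ramification\\ via the Bezoutian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be an elliptic curve over a number field with split multiplicative reduction at a place $v$. Pottmeyer gave an effective lower bound for the N\'eron--Tate height of the non-torsion points with bounded ramification above $v$, an effective bound for the number of such torsion points, and the analogues for Latt\`es maps. We prove these theorems by applying the product formula to one determinant built from the duplication formula. The proof uses no local heights, no Fourier analysis and no potential theory. In a separate last section we also recover, and improve, Pottmeyer's numerical constants.
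\end{abstract}

\section{Introduction}

The N\'eron--Tate height $\hE$ of an elliptic curve $E$ over a number field $K$ is zero exactly on the torsion points. Its positive values accumulate at zero, since dividing a point by $n$ divides its height by $n^2$. Division enlarges the field of definition, so one may hope to exclude small values by restricting this field. The same question arises for the canonical height $\hf$ of a rational map $f$, which is zero exactly on the set $\PrePer(f)$ of preperiodic points. The restriction considered here concerns ramification at one place.

\begin{Definition}
Let $v$ be a finite place of $K$ and $e\in\mathbb{N}$. We write $M_e^E(v)$ for the set of $P\in E(\Qbar)$ such that $e_{w\mid v}\leq e$ for every place $w\mid v$ of $K(P)$. The set $M_e(v)$ consists of the $\alpha\in\Qbar$ for which $K(\alpha)$ satisfies the same condition.
\end{Definition}

We give a new proof of the two main theorems of Pottmeyer \cite{Po15}.

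\begin{Theorem}\label{thmA}
Suppose that $E$ has split multiplicative reduction at $v$. From $[K:\mathbb{Q}]$, $e$, $v$ and the $j$-invariant of $E$ one can compute constants $c',c'_T>0$ such that $\hE\geq c'$ on $M_e^E(v)\setminus E_{\rm tor}$ and $|E_{\rm tor}\cap M_e^E(v)|<c'_T$.
\end{Theorem}

\begin{Theorem}\label{thmB}
Suppose moreover that $f$ is a Latt\`es map associated to $E$. From the same data one can compute constants $c,c_P>0$ such that $\hf\geq c$ on $M_e(v)\setminus\PrePer(f)$ and $|\PrePer(f)\cap M_e(v)|<c_P$.
\end{Theorem}

Table \ref{history} lists earlier proofs of results of this kind. The effective one decomposes $\hE$ into local heights and averages them over the differences of many points. Its main inputs are lower bounds for these averages. They are due to Hindry and Silverman \cite{HS90} at the finite places, and to Elkies at the infinite places, where the explicit form is that of Baker and Petsche \cite{BP05}. Wilms \cite{Wi23} has given another analytic proof of a bound of Elkies' type.

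\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Reference & Method & Constants\\ \hline\hline
Baker \cite{Ba03} & averages of local heights & not explicit\\ \hline
Gubler \cite{Gu07} & tropical equidistribution & not explicit\\ \hline
Pottmeyer \cite{Po15} & averages of local heights & explicit\\ \hline
Plessis, Sahoo \cite{PS25} & tropical equidistribution & not explicit\\ \hline
\end{tabular}
\caption{Earlier proofs; \cite{Gu07} and \cite{PS25} treat abelian varieties}
\label{history}
\end{table}

We keep two elementary steps of Pottmeyer's proof, which he bases on an idea of David: a point is multiplied into the identity component at all places above $v$, and an inequality is then applied to its multiples. What we replace is the proof of the inequality. Take the divided difference, or Bezoutian, of the $k$-th iterate of the duplication map, and evaluate it at all pairs from a set of $n=4^k$ points. The determinant of this matrix is a resultant times the square of a Vandermonde determinant. So it is non-zero, and it vanishes above $v$ to order about $n^2$. On the other hand each entry telescopes into only $k$ factors, so for points of small height the other places contribute only $O(kn)$. For large $k$ this contradicts the product formula.

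The closest earlier argument is Baker's lower bound for averages of dynamical Green's functions \cite{Ba06}, which follows Mahler and Benedetto. The idea of comparing a Vandermonde determinant with a power of the resultant by means of iterates is taken from there. A higher-dimensional version is applied at places of bad reduction by Looper and Yap \cite{LY26}. Baker constructs a special basis from products of iterates, computes its determinant using the irreducibility of the resultant, and estimates it on the filled Julia set at each place. With the Bezoutian there is no basis to construct, the determinant is classical, and the estimate needs only the ordinary Weil height. To our knowledge this use of the Bezoutian is new.

Section \ref{secHeights} reduces both theorems to a statement about one subgroup of $E(\Qbar)$. Section \ref{secCalc} contains three short calculations, and Section \ref{secMain} completes the proof, with the explicit constants of Theorem \ref{explicit}. These constants have the same form as those of \cite[Theorems 4.1 and 4.2]{Po15}. They are better in $e$, but lose a logarithmic factor in the other parameters. For this reason Section \ref{secSharp} proves bounds which imply the numerical ones of \cite{Po15} in all cases. That section does use local heights. It is a short form of the classical method, in which the required inequalities of Elkies and Hindry--Silverman are proved rather than quoted. It is not needed for Theorems \ref{thmA} and \ref{thmB}.

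\section{Heights, Latt\`es maps and a subgroup}\label{secHeights}

Throughout, $E/K$ has invariant $j$ and split multiplicative reduction at $v\mid p$. We put
$$\delta=\frac{\log p}{[K:\mathbb{Q}]},\qquad N=\ord_v(j^{-1})\geq1,\qquad m=\lcm(1,\dots,e)\,N .$$
For a place $w$ of a number field $L\supseteq K$, let $|\cdot|_w$ extend the usual real or $\ell$-adic absolute value of $\mathbb{Q}$, and let $\nu_w=[L_w:\mathbb{Q}_w]/[L:\mathbb{Q}]$. Put $\epsilon_w=1$ if $w$ is infinite and $\epsilon_w=0$ otherwise, so that $\sum_w\nu_w\epsilon_w=1$. We write $\|\cdot\|_w$ for the maximum norm of a vector and $h(X)=\sum_w\nu_w\log\|X\|_w$ for the Weil height. Since $N\geq1$,
\begin{equation}\label{gain}
\sum_{w\mid v}\nu_w\log|j|_w\geq\delta .
\end{equation}

Let $t=(j-1728)^{-1}$. For $w\mid v$ we have $|t|_w=|j|_w^{-1}<1$. Over $\Qbar$ we identify $E$ with the curve
\begin{equation}\label{model}
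y^2+xy=x^3-36tx-t ,
\end{equation}
whose invariant is $j$ \cite[III.1.4]{Si86}. As in \cite{Po15}, the height is normalized by $\hE(P)=\frac12\lim_{r\to\infty}4^{-r}h(x(2^rP))$. Let $\Gamma\subset E(\Qbar)$ consist of $0$ and of all $P$ such that $|x(P)|_w\geq1$ for every place $w\mid v$ of $\Qbar$.

\begin{Lemma}\label{subgroup}
The set $\Gamma$ is a subgroup. If $P\in E(\Qbar)$ and $l$ is divisible by $e_{w\mid v}$ for all places $w\mid v$ of $K(P)$, then $lNP\in\Gamma$.
\end{Lemma}

\begin{proof}
Fix $w\mid v$. Equation \eqref{model} reduces to $y^2+xy=x^3$, whose node is its only point with $x=0$. So the condition at $w$ says that $P$ has non-singular reduction, and such points form a group \cite[VII.2.1]{Si86}. An integral equation with nodal reduction is minimal over every finite extension. Hence \eqref{model} and a $v$-minimal equation of $E/K$ define the same group \cite[VII.1.3]{Si86}. For split multiplicative reduction, its $K(P)_w$-rational points have index $\ord_w(j^{-1})=e_{w\mid v}N$ in $E(K(P)_w)$ \cite[VII.6.1]{Si86}.
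\end{proof}

\begin{Definition}
A \emph{Latt\`es map associated to $E$} is a rational map $f$ with $f\circ\pi=\pi\circ\Psi$, where $\Psi$ is an endomorphism of $E$ of degree at least two and $\pi:E\to\mathbb{P}^1$ is a covering defined over $K$. As in the proof of \cite[Theorem 4.2]{Po15}, we take $\pi$ of degree two. Since $j\neq0,1728$, this is the only case up to composition with an isogeny.
\end{Definition}

As $\pi$ has degree two, $h\circ\pi=2\hE+O(1+\hE^{1/2})$. Evaluate this at $\Psi^r(P)$, divide by $(\deg\Psi)^r=(\deg f)^r$ and let $r\to\infty$. This gives the standard relation
\begin{equation}\label{lattes}
\hf(\pi(P))=2\hE(P).
\end{equation}
In particular $\pi(P)$ is preperiodic exactly when $P$ is a torsion point.

\begin{Proposition}\label{transfer}
Suppose that $\Gamma$ has fewer than $T$ torsion points and that $\hE\geq\eta$ on $\Gamma\setminus E_{\rm tor}$. Then
\begin{itemize}
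\item[i)] $\hE\geq\eta/m^2$ on $M_e^E(v)\setminus E_{\rm tor}$, and $|E_{\rm tor}\cap M_e^E(v)|<m^2T$;
\item[ii)] $\hf\geq\eta/(2m^2)$ on $M_e(v)\setminus\PrePer(f)$, and $|\PrePer(f)\cap M_e(v)|<4m^2T$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Lemma \ref{subgroup}, multiplication by $m$ maps $M_e^E(v)$ into $\Gamma$. It has degree $m^2$ and multiplies $\hE$ by $m^2$, which gives i). If $\pi(P)=\alpha\in M_e(v)$, then $[K(P):K(\alpha)]\leq2$, so $2mP\in\Gamma$. Now ii) follows in the same way, using \eqref{lattes}.
\end{proof}

\section{Auxiliary calculations}\label{secCalc}

In homogeneous coordinates $X=(x,z)$, the duplication map $x(P)\mapsto x(2P)$ of \eqref{model} is given by $F=(A,B)$, where \cite[III.2.3]{Si86}
\begin{align*}
A&=x^4+72t\,x^2z^2+8t\,xz^3+(t+1296t^2)z^4,\\
B&=4x^3z+x^2z^2-144t\,xz^3-4t\,z^4 .
\end{align*}
The resultant $\Res(F)$ is the determinant of the Sylvester matrix, whose rows are the coefficients of the eight forms $x^az^{3-a}A$ and $x^az^{3-a}B$, $0\leq a\leq3$. It is non-zero because the duplication map has degree four. We write $F^r$ for the $r$-th iterate, and $\|F\|_w$, $h(F)$ for the norm and height of the vector of coefficients of $F$. From $h(t)\leq h(j)+\log1729$ we get
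\begin{equation}\label{hF}
h(F)\leq2h(t)+\log1297\leq2h(j)+22.1 .
\end{equation}

\begin{Lemma}\label{atv}
Let $w\mid v$. Then $\|F\|_w=1$ and $|\Res(F)|_w\leq|j|_w^{-2}$. If $X$ represents $x(P)$ with $P\in\Gamma$, then $\|F^r(X)\|_w=\|X\|_w^{4^r}$ for all $r\geq0$.
\end{Lemma}

\begin{proof}
The coefficients of $F$ lie in $\mathbb{Z}[t]$ and one of them is $1$. The two columns of the Sylvester matrix belonging to $xz^6$ and $z^7$ are divisible by $t$. Finally, $|x|_w\geq|z|_w$ implies $|A(X)|_w=|x|_w^4\geq|B(X)|_w$, and the last claim follows by induction.
\end{proof}

The next lemma is the usual comparison of the naive and canonical heights.

\begin{Lemma}\label{naive}
For all $P\in E(\Qbar)$ we have $h(x(P))\leq2\hE(P)+\frac13\bigl(7h(F)+\log8!\bigr)$.
\end{Lemma}

\begin{proof}
By Cramer's rule, $\Res(F)x^7$ and $\Res(F)z^7$ are linear combinations of the eight forms above, with signed $7\times7$ minors as coefficients. Hence
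$$|\Res(F)|_w\|X\|_w^4\leq(8!)^{\epsilon_w}\|F\|_w^7\,\|F(X)\|_w .$$
The product formula gives $4h(x(P))\leq h(x(2P))+7h(F)+\log8!$. Iterate this and use $\sum_{r\geq1}4^{-r}=\frac13$.
\end{proof}

For $X=(x,z)$ and $Y=(x',z')$ put $X\wedge Y=xz'-zx'$. The \emph{Bezoutian} of a pair $G$ of binary forms of degree $n$ is
$$D_G(X,Y)=\frac{G(X)\wedge G(Y)}{X\wedge Y}.$$
It is a polynomial, homogeneous of degree $n-1$ in each of $X$ and $Y$. We use two classical identities. By the formula of B\'ezout and Cayley, the $n\times n$ matrix of coefficients of $D_G$ has determinant $\pm\Res(G)$ \cite[Chapter 12, \S1]{GKZ}. By the chain rule for resultants, $\Res(G\circ G')=\Res(G)^{n'}\Res(G')^{n^2}$ if $G'$ is a pair of forms of degree $n'$ \cite{CMW}.

\begin{Lemma}\label{bezout}
Let $k\geq1$, $n=4^k$ and $D=D_{F^k}$. For all $X_1,\dots,X_n,X,Y\in L^2$ and every place $w$ of $L$ we have
\begin{gather}
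\det\bigl(D(X_i,X_l)\bigr)_{i,l}=\pm\Res(F)^{n(n-1)/12}\prod_{i<l}(X_i\wedge X_l)^2,\label{det}\\
|D(X,Y)|_w\leq\bigl(40^{\epsilon_w}\|F\|_w^2\bigr)^k\prod_{r=0}^{k-1}\|F^r(X)\|_w^3\,\|F^r(Y)\|_w^3 .\label{entry}
\end{gather}
\end{Lemma}

\begin{proof}
The matrix in \eqref{det} is $VCV^{\mathsf T}$, where $C$ is the coefficient matrix of $D$ and $V=(x_i^az_i^{n-1-a})_{i,a}$ is the Vandermonde matrix. We have $\det V=\pm\prod_{i<l}X_i\wedge X_l$ and $\det C=\pm\Res(F^k)$. The chain rule gives $\Res(F^k)=\Res(F)^{n(n-1)/12}$ by induction on $k$.

For \eqref{entry}, observe that the definition of $D$ telescopes to the polynomial identity
$$D(X,Y)=\prod_{r=0}^{k-1}D_F\bigl(F^r(X),F^r(Y)\bigr).$$
The Bezoutian is bilinear in the two forms, and for the pair $(x^az^{4-a},x^bz^{4-b})$ it is, up to sign, a sum of $|a-b|$ monomials. As $\sum_{a,b=0}^4|a-b|=40$, we get $|D_F(X,Y)|_w\leq40^{\epsilon_w}\|F\|_w^2\|X\|_w^3\|Y\|_w^3$. Apply this to each factor.
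\end{proof}

\section{Proof of the main results}\label{secMain}

Theorems \ref{thmA} and \ref{thmB} are contained in the following statement.

\begin{Theorem}\label{explicit}
Let $k$ be the least positive integer with $4^k-1\geq384\,k\,(h(j)+12)/\delta$, and let $n=4^k$. Then
\begin{itemize}
\item[i)] $\hE\geq\dfrac{\delta}{16n^2m^2}$ on $M_e^E(v)\setminus E_{\rm tor}$, and $|E_{\rm tor}\cap M_e^E(v)|<2nm^2$;
\item[ii)] $\hf\geq\dfrac{\delta}{32n^2m^2}$ on $M_e(v)\setminus\PrePer(f)$, and $|\PrePer(f)\cap M_e(v)|<8nm^2$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $P_1,\dots,P_n\in\Gamma$ have distinct $x$-coordinates in $\mathbb{P}^1$. Represent these by vectors $X_1,\dots,X_n$ over a number field $L\supseteq K$, and let $\Lambda$ be the determinant \eqref{det}. Then $\Lambda\neq0$.

Expanding the determinant and applying \eqref{entry}, we find at every place $w$ of $L$ that
$$|\Lambda|_w\leq U_w:=(n!)^{\epsilon_w}\bigl(40^{\epsilon_w}\|F\|_w^2\bigr)^{kn}\prod_{i=1}^n\prod_{r=0}^{k-1}\|F^r(X_i)\|_w^6 .$$
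If $w\mid v$, then $U_w=\prod_i\|X_i\|_w^{2(n-1)}$ by Lemma \ref{atv}, and $|X_i\wedge X_l|_w\leq\|X_i\|_w\|X_l\|_w$. So at these places \eqref{det} and Lemma \ref{atv} give the better bound
$$|\Lambda|_w\leq|j|_w^{-n(n-1)/6}\,U_w .$$
The product formula for $\Lambda$ and \eqref{gain} now yield
\begin{align*}
\frac{n(n-1)}{6}\,\delta&\leq\sum_w\nu_w\log U_w\\
&=\log n!+kn\bigl(2h(F)+\log40\bigr)+6\sum_{i=1}^n\sum_{r=0}^{k-1}h(x(2^rP_i))\\
&\leq kn\bigl(16h(F)+\log160+2\log8!\bigr)+4(n-1)\sum_{i=1}^n\hE(P_i).
\end{align*}
In the last step we used $\log n!\leq kn\log4$, Lemma \ref{naive} and $\hE(2^rP_i)=4^r\hE(P_i)$. Since $\log160+2\log8!<26.3$, the bracket in the last line is at most $32(h(j)+12)$ by \eqref{hF}. Therefore
\begin{equation}\label{average}
\frac1n\sum_{i=1}^n\hE(P_i)\geq\frac{\delta}{24}-\frac{8k(h(j)+12)}{n-1}\geq\frac{\delta}{48}.
\end{equation}

By \eqref{average}, the torsion points of $\Gamma$ have fewer than $n$ different $x$-coordinates, so there are fewer than $2n$ of them. If $Q\in\Gamma$ has infinite order, then \eqref{average} applies to $0,Q,\dots,(n-1)Q$. The average height of these points is at most $n^2\hE(Q)/3$, so $\hE(Q)\geq\delta/(16n^2)$. Proposition \ref{transfer} completes the proof.
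\end{proof}

\section{Additional results: sharper constants}\label{secSharp}

The numerical bounds of \cite{Po15} are expressed in terms of
$$\mathfrak c=\left\lceil\frac{10}{\delta}\Bigl(\log\frac6\delta+\frac{h(j)}6+\frac{32}5\Bigr)\right\rceil ,$$
while the integer $n$ of Theorem \ref{explicit} is $O(\mathfrak c\log\mathfrak c)$. Here we remove the logarithm. Of the preceding material we use only Section \ref{secHeights}.

\begin{Theorem}\label{sharp}
We have $\mathfrak c\geq2$, and
\begin{itemize}
\item[i)] $\hE\geq\dfrac{\delta}{7\mathfrak c^2m^2}$ on $M_e^E(v)\setminus E_{\rm tor}$, and $|E_{\rm tor}\cap M_e^E(v)|<\mathfrak c\,m^2$;
\item[ii)] $\hf\geq\dfrac{\delta}{14\mathfrak c^2m^2}$ on $M_e(v)\setminus\PrePer(f)$, and $|\PrePer(f)\cap M_e(v)|<4\mathfrak c\,m^2$.
\end{itemize}
\end{Theorem}

As in \cite{HS90} and \cite{BP05}, the proof rests on positivity. If $\kappa$ is a continuous real function on a compact torus with non-negative Fourier coefficients, then $\sum_{i,l=1}^s\kappa(z_i-z_l)\geq0$ for any points $z_1,\dots,z_s$. This is clear for a character, and follows in general from Fej\'er's theorem. Thus
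\begin{equation}\label{positive}
\sum_{i\neq l}\kappa(z_i-z_l)\geq-s\,\kappa(0).
\end{equation}
In place of Elkies' heat kernel we average over a small circle. This is the smearing of charges familiar from electrostatics \cite{LN75}, which Favre and Rivera-Letelier \cite{FR06} used for heights.

\begin{proof}
Let $P_1,\dots,P_s\in\Gamma$ be distinct, $s\geq1$. Choose $L$ so that they lie in $E(L)$ and $E/L$ has good or split multiplicative reduction everywhere. We have $\hE=\sum_w\nu_w\lambda_w$ on $E(L)\setminus\{0\}$, where the $\lambda_w$ are the local heights \cite[VI.2.1]{Si94}. Put $S_w=\sum_{i\neq l}\lambda_w(P_i-P_l)$.

\emph{Finite places.} Let $\mathbf B(u)=\sum_{a\geq1}\cos(2\pi au)/(\pi a)^2$ be the periodic second Bernoulli polynomial, so $\mathbf B(0)=\frac16$. By Tate's formulas \cite[VI.4.1, VI.4.2]{Si94} there is a homomorphism $\rho_w:E(L)\to\mathbb{R}/\mathbb{Z}$, zero on the points of non-singular reduction, with $\lambda_w\geq\frac12(\mathbf B\circ\rho_w)\log^+|j|_w$. Using \eqref{positive} for $w\nmid v$ and $\rho_w(P_i)=0$ for $w\mid v$, we get
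\begin{equation}\label{finite}
S_w\geq-\frac s{12}\log^+|j|_w\quad(w\nmid v),\qquad S_w\geq\frac{s^2-s}{12}\log|j|_w\quad(w\mid v).
\end{equation}

\emph{Infinite places.} Write $E(\mathbb{C})=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ with $\tau$ in the standard fundamental domain. Put $b=\operatorname{Im}\tau\geq\sqrt3/2$, $q=\exp(2\pi\mathrm{i}\tau)$ and $u=\exp(2\pi\mathrm{i}z)$. The formula of \cite[VI.3.4]{Si94} reads
\begin{gather*}
\lambda_w(z)=\frac{\pi(\operatorname{Im}z)^2}{b}-\log|\theta(z)|,\\
\theta(z)=2q^{1/12}\sin(\pi z)\prod_{a\geq1}(1-q^au)(1-q^a/u).
\end{gather*}
By Jensen's formula $\lambda_w$ has mean zero. Its Laplacian is a constant minus $2\pi$ times the Dirac mass at $0$, so its other Fourier coefficients are positive.

Let $\mu$ be the uniform probability measure on the circle $|z|=R$, where $R=(2\pi s)^{-1/2}<\frac12$. The function $\kappa=\lambda_w*\mu*\mu$ is continuous. Its Fourier coefficients are non-negative, because those of $\mu$ are real. Convolution with $\mu*\mu$ adds $R^2$ to $(\operatorname{Im}z)^2$. Moreover $\log|\theta|$ is subharmonic, and $\log|\theta(z)/z|$ is harmonic for $|z|<1$. Hence
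$$\kappa\leq\lambda_w+\frac{\pi R^2}{b},\qquad\kappa(0)=\frac{\pi R^2}{b}-\log\bigl(R\,|\theta'(0)|\bigr).$$
Here $|\theta'(0)|=2\pi|\Delta|^{1/12}$ with $\Delta=q\prod_{a\geq1}(1-q^a)^{24}$. So \eqref{positive} gives
$$S_w\geq s\Bigl(-\frac1{2b}+\frac12\log\frac{2\pi}s+\frac1{12}\log|\Delta|\Bigr)\geq\frac s{12}\bigl(\log|\Delta|-6\log s\bigr).$$
We have $|q|<0.005$, so $|\Delta|\geq|q|/2$. If $|q|<10^{-3}$, then also $|j|_w|\Delta|=|1+240\sum_{a\geq1}\sigma_3(a)q^a|^3\geq\frac18$. In all cases $|\Delta|^{-1}\leq2000\max(1,|j|_w)$, and thus
\begin{equation}\label{infinite}
S_w\geq-\frac s{12}\bigl(\log^+|j|_w+6\log s+8\bigr).
\end{equation}

\emph{Conclusion.} The inequality $\log y\leq y-1$ at $y=\delta s/60$ shows that
$$h(j)+6\log s+8\leq\frac{\delta s}{10}+h(j)+6\log\frac6\delta+16\leq\frac{\delta s}{10}+\frac{3\delta\mathfrak c}5 .$$
Summing \eqref{finite} and \eqref{infinite} with the weights $\nu_w$ and using \eqref{gain}, we obtain
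$$\sum_{i\neq l}\hE(P_i-P_l)\geq\frac s{12}\bigl(\delta s-h(j)-6\log s-8\bigr)\geq\frac{\delta s}{40}(3s-2\mathfrak c).$$
For torsion points the left side vanishes, so $\Gamma$ has at most $2\mathfrak c/3$ of them. Since $0\in\Gamma$, this also gives $\mathfrak c\geq2$. If $Q\in\Gamma$ has infinite order, take $s=\mathfrak c$ and $P_i=iQ$. The left side is then $\frac16\mathfrak c^2(\mathfrak c^2-1)\hE(Q)$, so $\hE(Q)\geq3\delta/(20\mathfrak c^2)\geq\delta/(7\mathfrak c^2)$. Now apply Proposition \ref{transfer}.
\end{proof}

\begin{Remark}
Put $M=e!\,N\geq m$. The height bound of \cite[Theorem 4.1]{Po15} is
$$\frac{\delta\mathfrak c/2-3\log2}{(8\mathfrak c^3-2\mathfrak c)M^2}<\frac{\delta}{(16\mathfrak c^2-4)M^2}<\frac{\delta}{7\mathfrak c^2m^2},$$
and that of \cite[Theorem 4.2]{Po15} is half of it. The bounds given there for the numbers of torsion and preperiodic points are $\frac13(M\mathfrak c)^3+\frac12(M\mathfrak c)^2$ and $\frac43(M\mathfrak c)^3+(M\mathfrak c)^2$. As $\mathfrak c\geq2$, they exceed $\mathfrak c\,m^2$ and $4\mathfrak c\,m^2$ respectively. So Theorem \ref{sharp} implies all four inequalities. The least common multiple in place of $e!$ already appears in \cite{PS25}.
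\end{Remark}

\end{document}
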